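\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{hypo}{Hypothesis $(\mathbf H_\gamma)$}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ek}{\E_{t_k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\Hg}{(\mathbf H_\gamma)}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Error expansions with optimal remainder for the discretization\\ of degenerate forward-backward SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
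We expand the error made when a decoupled forward-backward stochastic differential equation $(X,Y,Z)$ is replaced by its Euler approximation $(X^N,Y^N,Z^N)$ with $N$ steps. The data are Lipschitz continuous and have parabolic H\"older smoothness $\gamma\ge1$. Neither ellipticity nor boundedness is assumed. For every such $\gamma$, the error $Y^N-Y$ is a polynomial in $1/N$ and $X^N-X$, up to a remainder of order $N^{-\gamma/2}$. For $\gamma>1$ the same holds for $Z^N-Z$, with a remainder of order $N^{-(\gamma-1)/2}$. Both exponents are optimal for every $\gamma$. In particular, the first order expansions of Gobet and Labart hold for arbitrarily degenerate diffusions, with $C^{1,1}$ data for $Y$ and $C^{2,1}$ data for $Z$, and they fail below these two thresholds.
\end{abstract}

\section{Introduction}

Fix $T>0$ and a $q$-dimensional Brownian motion $W$, with augmented filtration $(\mathcal F_t)_{t\le T}$. We are concerned with the solution $(X,Y,Z)$, with values in $\R^d\times\R\times\R^q$, of
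\begin{align}
X_t&=x+\int_0^tb(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\label{sde}\\
Y_t&=\Phi(X_T)+\int_t^Tf(s,X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s.\label{bsde}
\end{align}
Put $h=T/N$, $t_k=kh$, $\Delta W_k=W_{t_{k+1}}-W_{t_k}$, and $\eta(s)=t_k$ for $s\in[t_k,t_{k+1})$. The forward equation is approximated by the Euler scheme
\[
X^N_t=x+\int_0^tb(\eta(s),X^N_{\eta(s)})\,ds+\int_0^t\sigma(\eta(s),X^N_{\eta(s)})\,dW_s,
\]
and the backward one by $Y^N_T=\Phi(X^N_T)$ and
\begin{equation}\label{scheme}
Y^N_{t_k}=\Ek\big[Y^N_{t_{k+1}}+hf(t_k,X^N_{t_k},Y^N_{t_{k+1}},Z^N_{t_k})\big],\qquad
hZ^N_{t_k}=\Ek\big[Y^N_{t_{k+1}}\Delta W_k^*\big].
\end{equation}
Here $\Ek=\E(\,\cdot\,|\mathcal F_{t_k})$ and $*$ denotes transposition. We write $\Delta_t=X^N_t-X_t$.

For Lipschitz data, schemes of this type have a strong error of order $N^{-1/2}$ (Zhang \cite{Z}, Bouchard and Touzi \cite{BT}). Gobet and Labart \cite{GL} discovered that the leading part of this error comes from the forward equation: up to terms of order $N^{-1}$, both $Y^N_{t_k}-Y_{t_k}$ and $Z^N_{t_k}-Z_{t_k}$ are linear in $\Delta_{t_k}$. They assume that $\sigma\sigma^*$ is uniformly elliptic and that the data are bounded in $x$. For $Y$ they need three bounded derivatives of $b,\sigma,f$ and $\Phi\in C^{3+\alpha}$. For $Z$ they need one derivative more.

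Further terms are known for smoother data. For $f=0$, the expansion of $Y^N_0-Y_0$ in powers of $h$ is due to Talay and Tubaro \cite{TT}. Xu and Zhao \cite{XZ} expand an Euler scheme for BSDEs by means of an Adomian decomposition of the driver. For a cubature scheme, Chassagneux and Garcia Trillos \cite{CG} identify the term in $1/N$ with a remainder $O(N^{-2})$. They use ten derivatives of the data or, for a Lipschitz $\Phi$, smooth $b,\sigma,f$, the UFG condition and a graded grid. Less is known for degenerate diffusions with limited smoothness, even when $f=0$; see \cite{M} and the discussion in \cite[Section 2.2]{K}. In the latter paper, Kebaier recalls that the weak order is one for $C^3$ test functions, and he shows by an example that every order between $1/2$ and $1$ occurs for less regular ones.

Our purpose is to find the exact relation between the smoothness of the data and the accuracy of the expansion, with no non-degeneracy condition. For data of smoothness $\gamma\ge1$, we prove the following.
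\begin{itemize}
\item The error on $Y$ is a polynomial in $(h,\Delta_{t_k})$ up to a remainder of order $N^{-\gamma/2}$. No logarithm is lost when $\gamma$ is an integer.
\item If $\gamma>1$, the error on $Z$ has a similar expansion, with a remainder of order $N^{-(\gamma-1)/2}$.
\item Neither remainder can be improved, whatever the value of $\gamma$.
\end{itemize}
The two expansions of \cite{GL} are the cases $\gamma=2$ and $\gamma=3$, that is, $C^{1,1}$ and $C^{2,1}$ data. To our knowledge, the bound for $Y$ with $\gamma>1$ is new even when $f=0$.

Several ingredients are borrowed. The stability of \eqref{scheme} is proved by the linearization of \cite{GL}. The higher order terms solve linear equations, as in \cite{TT}. Regularizing the data at a scale tied to $h$ is a usual device (see e.g.\ \cite{KM}), and our lower bounds develop the example of \cite{K}. The saving of derivatives rests on the fact which underlies the $L_2$-regularity theorem of \cite{Z}: a derivative in the directions of $\sigma$ is a martingale integrand, so it is controlled in $L_2(dt)$ with no additional smoothness. We arrange the consistency error so that, at every order, the derivatives in excess appear only as the drift or the martingale integrand of an It\^o process. We then use the stochastic flow to carry these integrated bounds from $X$ to $X^N$.

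Section \ref{s:main} contains the hypothesis and the statements. Theorem \ref{t1} treats $Y$ for $\gamma\le2$, Theorem \ref{t2} treats $Y$ at all orders, Theorem \ref{t3} treats $Z$, and Theorem \ref{t4} gives the optimality. They are proved in Sections \ref{s:1} to \ref{s:4}, in this order.

\medskip\noindent\textbf{Notation.}
\begin{itemize}
\item\textbf{Differentiation.} For a function of $(t,\xi)\in[0,T]\times\R^n$ and $\beta=(a,\alpha)\in\mathbb N\times\mathbb N^n$, we set $\partial^\beta=\partial_t^a\partial_\xi^\alpha$, $(t,\xi)^\beta=t^a\xi^\alpha$ and $\beta!=a!\,\alpha!$. The \emph{weight} of $\beta$ is $|\beta|=2a+|\alpha|$. The gradient $\nabla$ acts on the space variables and is a row vector. The derivative of order $l$ of $f$ in $(x,y,z)$ is $f^{(l)}$, and $f'=f^{(1)}$. The entrywise scalar product of two matrices is denoted by a colon.
\item\textbf{Constants.} $C$ is a generic constant, $K(\xi)$ is a generic function of the form $C(1+|\xi|)^C$, and $K(\xi,\xi')$ is defined likewise. They may depend on the data, on $T$ and $\gamma$, and on the orders of the moments and derivatives at hand. They never depend on $N$, on time, or on the parameter $\eps$ introduced below. For a function $g$, we write $g\lesssim\lambda$ if $|g(t,\xi)|\le K(\xi)\lambda$. The norm of $L_p(\PP)$ is $\|\cdot\|_p$.
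\item\textbf{Function spaces.} For $r>0$, $\cH^r$ is the set of functions $g$ having continuous derivatives $\partial^\beta g\lesssim1$ for $|\beta|<r$, and such that
\begin{equation}\label{taylor}
\Big|g(t',\xi')-\sum_{|\beta|<r}\frac{\partial^\beta g(t,\xi)}{\beta!}(t'-t,\xi'-\xi)^\beta\Big|\le K(\xi,\xi')\,\delta^r,
\end{equation}
where $\delta=|t'-t|^{1/2}+|\xi'-\xi|$ is the parabolic distance. These spaces are algebras and decrease with $r$. If $|\beta|<r$, then $\partial^\beta$ maps $\cH^r$ into $\cH^{r-|\beta|}$, as one sees by comparing the Taylor polynomials at the two points on a parabolic cube of size $\delta$.
\item\textbf{Remainders.} $\cR_k(r)$ denotes any random vector bounded by $K(X_{t_k},X^N_{t_k})(h^{1/2}+|\Delta_{t_k}|)^r$.
\end{itemize}

\section{Main results}\label{s:main}

\subsection{Hypothesis}

Let $\gamma\ge1$ be a real number.

\begin{hypo}
The functions $b,\sigma,f,\Phi$ are Lipschitz continuous in their space variables, uniformly in $t$, and they belong to $\cH^\gamma$.
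\end{hypo}

Write $\gamma=n+\alpha$ with $n\in\mathbb N$ and $0<\alpha\le1$. Time-independent Lipschitz data satisfy $\Hg$ as soon as they are of class $C^{n,\alpha}$, with local norms of polynomial growth. The case $\gamma=1$ contains the usual Lipschitz setting. The assumptions made in \cite{GL} for $Y$ and for $Z$ imply $(\mathbf H_2)$ and $(\mathbf H_3)$ respectively.

\subsection{Markov representation and the semi-linear PDE}

Let $X^{t,x}$ solve \eqref{sde} starting from $x$ at time $t$, and let $u(t,x)$ be the initial value of the corresponding solution of \eqref{bsde}. Then $Y_t=u(t,X_t)$, see \cite{PP}. In the same way, $Y^N_{t_k}=u^N(t_k,X^N_{t_k})$ and $Z^N_{t_k}=z^N(t_k,X^N_{t_k})$, where
\begin{equation}\label{zN}
z^N(t_k,x)=h^{-1}\E\big[u^N\big(t_{k+1},x+b(t_k,x)h+\sigma(t_k,x)W_h\big)W_h^*\big].
\end{equation}
We introduce the operators
\[
A\varphi=\partial_t\varphi+L\varphi,\qquad L\varphi=\nabla\varphi\,b+\tfrac12\sigma\sigma^*:\nabla^2\varphi,\qquad V\varphi=\nabla\varphi\,\sigma,
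\]
so that $d\varphi(t,X_t)=A\varphi\,dt+V\varphi\,dW_t$. The PDE attached to \eqref{bsde} is
\begin{equation}\label{pde}
Au+f(t,x,u,Vu)=0,\qquad u(T,\cdot)=\Phi.
\end{equation}
We shall use three classical facts. Below, $C_b^\infty$ is the space of smooth functions which are bounded together with all their derivatives.

\begin{prop}\label{p:cl}
\begin{enumerate}
\item[(i)] {\rm(\cite[Theorems V.8.1 and IV.5.1]{LSU}.)} If the data are in $C^\infty_b$ and $\sigma\sigma^*$ is uniformly elliptic, then \eqref{pde} has a solution in $C_b^\infty$. By It\^o's formula this solution is $u$, and $Z_t=Vu(t,X_t)$. Linear uniformly parabolic Cauchy problems with $C_b^\infty$ data are also uniquely solvable in $C_b^\infty$.
\item[(ii)] {\rm(\cite[Proposition 3.2]{BDHPS}.)} Let $p\ge2$. Let $dU_s=B_s\,ds+H_s\,dW_s$ be vector valued, with $\sup_s|U_s|\in L_p$ and $|B|\le\lambda(|U|+|H|)+g$ for a constant $\lambda$ and a progressive process $g\ge0$. Then
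\[
\Big\|\sup_{t\le s\le T}|U_s|\Big\|_p+\Big\|\Big(\int_t^T|H_s|^2ds\Big)^{1/2}\Big\|_p\le C(p,\lambda,T)\Big(\|U_T\|_p+\Big\|\int_t^Tg_s\,ds\Big\|_p\Big).
\]
\item[(iii)] Under $(\mathbf H_1)$, $\big\|\sup_t(|X_t|+|X^N_t|+h^{-1/2}|\Delta_t|)\big\|_p\le K(x)$ for every $p<\infty$.
\end{enumerate}
\end{prop}

Part (i) only serves to justify differentiations, and no estimate below depends on an ellipticity constant. Part (iii) is the usual strong estimate for the Euler scheme. It implies
\begin{equation}\label{Rk}
\big\|\max_k|\cR_k(r)|\big\|_p\le K(x)N^{-r/2}\qquad\text{for every }p<\infty.
\end{equation}

\subsection{Statements}

We begin with the range in which the expansion has at most one term.

\begin{thm}\label{t1}
Assume $\Hg$ with $1\le\gamma\le2$. Then $u\in\cH^\gamma$ and
\[
|u^N(t_k,x)-u(t_k,x)|\le K(x)h^{\gamma/2},\qquad 0\le k\le N.
\]
If $\gamma>1$, then $Vu(t,X_t)$ is a version of $Z_t$, and
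\[
Y^N_{t_k}-Y_{t_k}=\nabla u(t_k,X_{t_k})\Delta_{t_k}+\cR_k(\gamma).
\]
\end{thm}

We always use this version of $Z$. In view of \eqref{Rk}, the case $\gamma=2$ is the expansion of \cite{GL} for $Y$. Beyond it, each additional derivative improves the remainder by a factor $N^{-1/2}$.

\begin{thm}\label{t2}
Assume $\Hg$ with $\gamma\ge1$. There are functions $u_j\in\cH^{\gamma-2j}$, $0\le2j<\gamma$, independent of $N$ and with $u_0=u$, such that for $0\le k\le N$
\begin{equation}\label{uexp}
\Big|u^N(t_k,x)-\sum_{2j<\gamma}h^ju_j(t_k,x)\Big|\le K(x)h^{\gamma/2}.
\end{equation}
Consequently,
\begin{equation}\label{Yexp}
Y^N_{t_k}-Y_{t_k}=\sum_{0<2j+|\alpha|<\gamma}\frac{h^j}{\alpha!}\,\partial_x^\alpha u_j(t_k,X_{t_k})\,\Delta_{t_k}^\alpha+\cR_k(\gamma).
\end{equation}
\end{thm}

The corresponding result for $Z$ uses one more derivative.

\begin{thm}\label{t3}
Assume $\Hg$ with $\gamma>1$. There are functions $z_j\in\cH^{\gamma-1-2j}$, $0\le 2j<\gamma-1$, independent of $N$ and with $z_0=\nabla u\,\sigma$, such that for $0\le k<N$
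\begin{equation}\label{zexp}
\Big|z^N(t_k,x)-\sum_{2j<\gamma-1}h^jz_j(t_k,x)\Big|\le K(x)h^{(\gamma-1)/2}.
\end{equation}
Consequently,
\begin{equation}\label{Zexp}
Z^N_{t_k}-Z_{t_k}=\sum_{0<2j+|\alpha|<\gamma-1}\frac{h^j}{\alpha!}\,\partial_x^\alpha z_j(t_k,X_{t_k})\,\Delta_{t_k}^\alpha+\cR_k(\gamma-1).
\end{equation}
\end{thm}

For $\gamma=3$, only the term linear in $\Delta_{t_k}$ remains, and we recover the expansion of \cite{GL} for $Z$. Our last theorem shows that no choice of coefficients, and no additional polynomial terms, give smaller remainders.

\begin{thm}\label{t4}
Let $d=2$, $q=1$, $T=1$, $X_0=0$, $f=0$, $b=(0,1)^*$ and $\sigma(x)=(1,2x_1)^*$.
\begin{enumerate}
\item[(i)] For every $\gamma\ge1$ there are a compactly supported $\Phi$ satisfying $\Hg$ and a constant $c>0$ such that, for every polynomial $P$,
\[
\limsup_{N\to\infty}N^{\gamma/2}\,\big|Y^N_0-Y_0-P(1/N)\big|\ge c.
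\]
\item[(ii)] For every $\gamma>1$ there is a compactly supported $\Phi$ satisfying $\Hg$ with the following property. Let $P_N$ be any polynomials on $\R^2$, of degree bounded in $N$, whose coefficients are measurable functions of $X_{t_{N-1}}$. Then, for some $c>0$ and all large $N$ of the form $4^n$,
\[
\PP\Big(\big|Z^N_{t_{N-1}}-Z_{t_{N-1}}-P_N(\Delta_{t_{N-1}})\big|\ge cN^{-(\gamma-1)/2}\Big)\ge c.
\]
\end{enumerate}
\end{thm}

Thus the expansions of \cite{GL}, with their remainder of order $N^{-1}$ uniformly in $k$, hold for all data satisfying $\Hg$ if and only if $\gamma\ge2$ for $Y$, and if and only if $\gamma\ge3$ for $Z$. Optimality refers to this class of data, which contains degenerate diffusions, and to estimates which are uniform in $k$. We do not claim it for elliptic diffusions, nor for $Z_0$ alone.

\begin{rem}
Let $J$ be the largest integer with $2J<\gamma$. Choose weights such that $\sum_{i=1}^{J+1}w_ii^{-j}=\mathbf 1_{j=0}$ for $0\le j\le J$. By \eqref{uexp}, the Richardson--Romberg combination $\sum_iw_iY_0^{iN}$ equals $Y_0$ up to an error $K(x)N^{-\gamma/2}$. For instance, $|2Y_0^{2N}-Y_0^N-Y_0|\le K(x)N^{-2}$ under $(\mathbf H_4)$, that is, for $C^{3,1}$ data.
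\end{rem}

\section{Proof of Theorem \ref{t1}}\label{s:1}

Sections \ref{ss:reg} and \ref{ss:pre} are valid for every $\gamma\ge1$. Estimates on the scheme are written for the initial time $0$. For another initial time $t_k$, the proofs and the constants are the same.

\subsection{Regularization and stability}\label{ss:reg}

Let $\eps_0^2=\min(1,T/(\gamma+3))$ and $0<\eps\le\eps_0$. For real $s$, put $m(s)=\eps^{\min(s,0)}$. Since $m(s)m(s')=\eps^{\min(0,s,s',s+s')}$, we have
\begin{equation}\label{rule}
m(\kappa-a)\,m(s)\le m(s-a)\qquad\text{if }a\ge0\text{ and }\kappa\ge\max(s,0).
\end{equation}

In Sections \ref{s:1} and \ref{s:2} we add $d$ independent components to $W$ and $d$ zero columns to $\sigma$, and we let $f$ ignore the new components of $z$. This changes neither $u$ nor $u^N$.

Take $\rho\in C_c^\infty(0,1)$ with integral one and vanishing moments of orders $1,\dots,\lceil\gamma\rceil$. Take a smooth partition of unity $\omega_++\omega_-=1$ on $[0,T]$, with $\omega_+=0$ on $[2T/3,T]$ and $\omega_-=0$ on $[0,T/3]$. Take also $\chi\in C_c^\infty$ equal to one on the unit ball. For $g\in\{b,\sigma,f,\Phi\}$ set
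\[
g^\eps(t,\xi)=\chi(\eps\xi)\sum_\pm\omega_\pm(t)\iint g(t\pm\eps^2s,\xi+\eps y)\,\rho(s)\prod_i\rho(y_i)\,ds\,dy.
\]
Finally, replace the $d$ zero columns of $\sigma^\eps$ by $\eps^\gamma I_d$. The new data satisfy the conditions of Proposition \ref{p:cl}(i), and
\begin{equation}\label{data}
g^\eps-g\lesssim\eps^\gamma,\qquad|\nabla g^\eps|\le C,\qquad\partial^\beta g^\eps\lesssim m(\gamma-|\beta|)\quad\text{for all }\beta.
\end{equation}
Indeed, the averaging reproduces the Taylor polynomial of $g$ at a given point. By \eqref{taylor}, the derivative $\partial^\beta$ of the averaged remainder is $\lesssim\eps^{\gamma-|\beta|}$ at that point. The cutoff acts only where $|\xi|\ge1/\eps$, and there $K(\xi)$ absorbs any power of $1/\eps$. It preserves the Lipschitz bound because $g$ has linear growth.

A superscript $\eps$ marks the objects built from the regularized data. The next lemma applies to the original data and, uniformly in $\eps$, to the regularized ones.

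\begin{lem}\label{l:stab}
Let $(\tilde Y_{t_k})_{k\le N}$ be adapted and square integrable. Put $h\hat Z_k=\Ek[\tilde Y_{t_{k+1}}\Delta W_k^*]$ and
\[
r_k=\Ek\big[\tilde Y_{t_{k+1}}+hf(t_k,X^N_{t_k},\tilde Y_{t_{k+1}},\hat Z_k)\big]-\tilde Y_{t_k}.
\]
Then $|Y^N_0-\tilde Y_0|\le C\|\Phi(X^N_T)-\tilde Y_T\|_2+C\|\sum_k|r_k|\|_2$.
\end{lem}

\begin{proof}
Let $D_k=Y^N_{t_k}-\tilde Y_{t_k}$. The difference of the two values of $f$ is $a_kD_{k+1}+c_k\cdot(Z^N_{t_k}-\hat Z_k)$, with $a_k,c_k$ bounded and $\mathcal F_{t_{k+1}}$-measurable. Hence
\[
D_k=\Ek[\xi_kD_{k+1}]+r_k,\qquad\xi_k=1+ha_k+(\Ek c_k)\cdot\Delta W_k.
\]
With $\Gamma_k=\xi_0\cdots\xi_{k-1}$, we get $D_0=\E[\Gamma_ND_N+\sum_k\Gamma_kr_k]$. Since $\Ek\xi_k^2\le1+Ch$, we have $\E\Gamma_k^2\le C$. Write $\Gamma_k=1+\sum_{i<k}\Gamma_i(\xi_i-1)$ and apply Doob's inequality to the martingale part. This gives $\E\max_k\Gamma_k^2\le C$, and the Cauchy--Schwarz inequality concludes.
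\end{proof}

Apply the lemma with $\tilde Y=0$, and then with the scheme started from another point. We find that $u^N\lesssim1$ and that $u^N(t_k,\cdot)$ is uniformly Lipschitz. So $z^N\lesssim1$ by \eqref{zN}. In the same way, Proposition \ref{p:cl}(ii) gives $u,u^\eps\lesssim1$ and $|\nabla u^\eps|\le C$.

By \eqref{data} and Gronwall's lemma, $\sup_t|X^\eps_t-X_t|$ and $\sup_t|X^{N,\eps}_t-X^N_t|$ have $L_p$ norms at most $K(x)\eps^\gamma$. Now apply Lemma \ref{l:stab} to the regularized scheme with $\tilde Y=Y^N$, for which $\|r_k\|_2\le K(x)h\eps^\gamma$. Apply also Proposition \ref{p:cl}(ii) to $Y^\eps-Y$, evaluating $f^\eps-f$ along the regularized solution. We obtain
\begin{equation}\label{close}
u^{N,\eps}-u^N\lesssim\eps^\gamma,\qquad u^\eps-u\lesssim\eps^\gamma,\qquad\E\int_0^T|Z^\eps_s-Z_s|^2ds\le K(x)\eps^{2\gamma}.
\end{equation}

\subsection{Preliminary estimates}\label{ss:pre}

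\textbf{Conventions for the proofs.} Except in Sections \ref{ss:c1} and \ref{ss:c2}, all the objects in the rest of Sections \ref{s:1} and \ref{s:2} are the regularized ones. We drop the superscript $\eps$, and we assume $h\le\eps^2$. By \eqref{data}, the data vary by $\lesssim\sqrt h$ over a time step, so that Proposition \ref{p:cl}(iii) holds uniformly in $\eps$. We set $\theta(t,x)=(x,u(t,x),Vu(t,x))$ and we write $f(\theta)$ for $f(t,\theta(t,x))$. Note that $\theta\lesssim1$.

For a process $U$, not necessarily adapted, and $\ell\in\{1,2,\infty\}$, we write
\begin{align*}
U=O(\lambda)&\quad\text{if}\quad\sup_s\|U_s\|_p\le K(x)\lambda\quad\text{for all }p<\infty,\\
U=O_\ell(\lambda)&\quad\text{if}\quad\big\|\,\|U\|_{L_\ell(ds)}\big\|_p\le K(x)\lambda\quad\text{for all }p<\infty.
\end{align*}
Thus $O_\infty\subset O\subset O_2\subset O_1$. By H\"older's inequality, $O\cdot O\subset O$, $O_\infty\cdot O_\ell\subset O_\ell$ and $O_2\cdot O_2\subset O_1$. For a function $g$, the notation $g=O_\ell(\lambda)$ refers to the process $(g(s,X_s^{t,x}))_{t\le s\le T}$, for all $(t,x)$. In particular, $g\lesssim\lambda$ implies $g=O_\infty(\lambda)$.

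Let $U_\eta$ be the process $s\mapsto U_{\eta(s)}$. Let $\Pi U$ be the step process equal to $h^{-1}\Ek\int_{t_k}^{t_{k+1}}U_s\,ds$ on $[t_k,t_{k+1})$.

\begin{lem}\label{l:incr}
The operator $\Pi$ preserves $O_1(\lambda)$ and $O_2(\lambda)$. If $dU=B\,ds+H\,dW$ with $B=O_1(\lambda)$ and $H=O_2(\lambda)$, then $U-U_\eta=O_2(\lambda\sqrt h)$.
\end{lem}

\begin{proof}
The first claim follows from Jensen's inequality and from the bound $\|\sum_k\Ek a_k\|_p\le C\|\sum_ka_k\|_p$, valid for $a_k\ge0$ and $1\le p<\infty$ \cite{B}. For the second, write
\[
\int_0^T|U-U_\eta|^2ds=\int_0^h\sum_k|U_{t_k+\tau}-U_{t_k}|^2d\tau.
\]
For fixed $\tau$, the squared increments of the drift sum to at most $(\int|B|ds)^2$. Those of the stochastic integral sum to the quadratic variation of a discrete martingale with terminal value $\int\mathbf 1_{s-\eta(s)\le\tau}H_s\,dW_s$. Apply the discrete and the continuous Burkholder--Davis--Gundy inequalities, and integrate in $\tau$.
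\end{proof}

We next describe how $\partial^\beta$ commutes with $V$ and $A$. By Leibniz' formula, $\partial^\beta V\varphi-V\partial^\beta\varphi$ is a linear combination of terms $\partial^\mu\sigma\cdot\nabla\partial^{\beta-\mu}\varphi$ with $\mu\ne0$. Similarly, $\partial^\beta A\varphi-A\partial^\beta\varphi$ is a linear combination of terms
\[
\partial^\mu b\cdot\nabla\partial^{\beta-\mu}\varphi,\qquad
\partial^\mu\sigma\cdot V\nabla\partial^{\beta-\mu}\varphi,\qquad
\partial^\mu\sigma\,\partial^\nu\sigma\cdot\nabla^2\partial^{\beta-\mu-\nu}\varphi\qquad(\mu,\nu\neq0),
\]
where the dots are contractions of indices. For $r\le\gamma$, consider the property
\[
(E^r_n):\qquad\partial^\beta\varphi\lesssim m(r-n)\quad\text{and}\quad V\partial^\beta\varphi=O_2(m(r-n))\qquad\text{for all }|\beta|=n.
\]
Suppose that $\varphi$ satisfies $(E^r_i)$ for all $i<n$, and put $w=(\partial^\beta\varphi)_{|\beta|=n}$. Then, for $|\beta|=n$,
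\begin{equation}\label{comm}
\begin{aligned}
|\partial^\beta V\varphi-V\partial^\beta\varphi|&\le C|w|+O_2(m(r-n)),\\
|\partial^\beta A\varphi-A\partial^\beta\varphi|&\le C(|w|+|Vw|)+O_2(m(r-n)).
\end{aligned}
\end{equation}
Indeed, the terms in which $\mu$ and $\nu$ have weight one involve $w$ or $Vw$, with bounded coefficients. All the others involve a derivative of $\varphi$ of weight between $1$ and $n-1$. They are estimated by \eqref{data} and by \eqref{rule} with $\kappa=\gamma-1$.

\begin{prop}\label{p:low}
The function $u$ satisfies $(E_n^\gamma)$ for $n=0,1,2$. Moreover $\nabla\theta=O_2(1)$, $A\nabla u=O_2(1)$ and $A\nabla^2u=O_1(m(\gamma-2))$.
\end{prop}

\begin{proof}
We already know $(E_0^\gamma)$. For $|\beta|=n\ge1$, the chain rule gives $\partial^\beta[f(\theta)]=f'(\theta)\partial^\beta\theta+R_\beta$, where $R_\beta$ is a linear combination of terms
\begin{equation}\label{faa}
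\partial_t^af^{(l)}(\theta)[\partial^{\beta_1}\theta,\dots,\partial^{\beta_l}\theta],\qquad2a+l\ge2,\quad|\beta_i|\ge1,\quad2a+\sum_i|\beta_i|=n.
\end{equation}
If $u$ satisfies $(E_i^\gamma)$ for $i<n$, then \eqref{pde} and \eqref{comm} show that $w=(\partial^\beta u)_{|\beta|=n}$ obeys
\begin{equation}\label{Aw}
|Aw|\le C(|w|+|Vw|)+\sum_{|\beta|=n}|R_\beta|+O_2(m(\gamma-n)).
\end{equation}
For $n=1$, we have $R_\beta=0$ and $w(T,\cdot)=\nabla\Phi$ is bounded. Proposition \ref{p:cl}(ii), applied to $w(s,X_s^{t,x})$, gives $(E_1^\gamma)$. Then $\nabla\theta$ and $A\nabla u$ are $O_2(1)$, by \eqref{comm} and \eqref{Aw}.

For $n=2$, it follows that $R_\beta=O_1(m(\gamma-2))$. The terminal values are $\nabla^2\Phi$ and $\partial_tu(T,\cdot)=-L\Phi-f(\theta)$, and both are $\lesssim m(\gamma-2)$. Proposition \ref{p:cl}(ii) gives $(E_2^\gamma)$, and \eqref{Aw} gives the last claim.
\end{proof}

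\subsection{The error of the regularized scheme for $\gamma\le2$}

Let $1\le\gamma\le2$, $h=\eps^2$ and $M=\eps^{\gamma-2}$. Then $M\ge1$, $M\sqrt h\le1$ and $Mh=h^{\gamma/2}$. We prove that
\begin{equation}\label{first}
u^N-u\lesssim Mh\qquad\text{at grid times}.
\end{equation}
In this subsection, functions are evaluated at $(s,X_s)$ unless stated otherwise. Put $P=\nabla u$ and $Q=\nabla^2u\,\sigma$. We apply Lemma \ref{l:stab} to
\[
\tilde Y=Y+P\Delta.
\]
Since $\tilde Y_0=Y_0$ and $\Phi(X^N_T)-\tilde Y_T=O(Mh)$, it is enough to show that $\sum_k|r_k|=O(Mh)$.

\step{Step 1: time increments.} By Proposition \ref{p:low}, $P=O_\infty(1)$, $Q=O_2(1)$ and $Q=O_\infty(M)$. Apply Lemma \ref{l:incr} to $u$, $\nabla u$ and $\nabla^2u$, and use $\sigma-\sigma_\eta=O(\sqrt h)$ and \eqref{data}. This yields
\begin{equation}\label{slow}
\theta-\theta_\eta=O_2(\sqrt h),\qquad H-H_\eta=O_2(M\sqrt h)\quad\text{for }H\in\{P,Q,f'(\theta)\}.
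\end{equation}
Hence, for these three processes $H$,
\begin{equation}\label{cancel}
\Pi(HU)=H_\eta\,\Pi U+O_1(Mh)\qquad\text{whenever }U=O_2(\sqrt h).
\end{equation}

\step{Step 2: It\^o decomposition of $\tilde Y$.} We have $d\Delta=B^b\,ds+B^\sigma dW$, where $B^g_s=g(\eta(s),X^N_{\eta(s)})-g(s,X_s)=O(\sqrt h)$ for $g\in\{b,\sigma\}$. By \eqref{data}, $\nabla^2g$ and $\partial_tg$ are $\lesssim M$, and $\partial_t\nabla g\lesssim M/\sqrt h$. Taylor's formula gives
\[
B^g=\nabla g\,\Delta-e^g+O(Mh),\qquad e^g=(\nabla g)_\eta(X^N-X^N_\eta).
\]
Here $e^g=O(\sqrt h)$ and $\Pi e^g=O(h)$. By \eqref{cancel},
\begin{equation}\label{e}
\Pi(Pe^b),\quad\Pi(Pe^\sigma)\quad\text{and}\quad\Pi(Q:e^\sigma)\quad\text{are }O_1(Mh).
\end{equation}
It\^o's formula reads $d\tilde Y=-\tilde F\,ds+\tilde Z\,dW$, with
\[
\tilde Z=Z+\Delta^*Q+PB^\sigma,\qquad\tilde F=f(\theta)-(A\nabla u)\Delta-PB^b-Q:B^\sigma.
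\]
In particular, by Step 1,
\begin{equation}\label{rough}
\tilde Z-Z_\eta=O_2(\sqrt h),\qquad\tilde F-f(\theta)_\eta=O_2(M\sqrt h),\qquad\tilde F=O_2(1).
\end{equation}
Differentiating $Vu$ and \eqref{pde} in $x_i$, we get
\[
\partial_iVu=V\partial_iu+P\partial_i\sigma,\qquad A\partial_iu+P\partial_ib+Q:\partial_i\sigma=-f'(\theta)\partial_i\theta.
\]
Inserting the expansion of $B^g$ therefore gives
\begin{align}
\tilde Z&=Z+\nabla(Vu)\Delta-Pe^\sigma+O(Mh),\label{Zt}\\
\tilde F&=f(\theta)+f'(\theta)\nabla\theta\,\Delta+Pe^b+Q:e^\sigma+O_1(Mh).\label{Ft}
\end{align}

\step{Step 3: the arguments of the driver.} View $\hat Z$ as a step process. We have
\[
\hat Z_k=(\Pi\tilde Z)_{t_k}-h^{-1}\Ek\Big[\Delta W_k^*\int_{t_k}^{t_{k+1}}\big(\tilde F-f(\theta)_\eta\big)ds\Big].
\]
The last term is at most $C\sqrt h\,(\Pi|\tilde F-f(\theta)_\eta|^2)^{1/2}$. Thus $\hat Z=\Pi\tilde Z+O_2(Mh)$. Moreover,
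\[
|\hat Z_k|^2\le Ch^{-1}\Ek|\tilde Y_{t_{k+1}}-Y_{t_k}|^2\le C\,\Ek\sup_s\big(|Z|^2+|f(\theta)|^2+h^{-1}|P\Delta|^2\big),
\]
so that $\hat Z=O_\infty(1)$ by Doob's inequality.

For $s\in[t_k,t_{k+1})$, put $\Theta_s=(X^N_{t_k},\tilde Y_{t_{k+1}},\hat Z_k)$. Let $U=\Theta-\theta-\nabla\theta\,\Delta$. By \eqref{Zt}, the three components of $U$ are
\[
X^N_\eta-X^N,\qquad\tilde Y_{\eta+h}-\tilde Y,\qquad\Pi\tilde Z-\tilde Z-Pe^\sigma+O_2(Mh).
\]
Each of them is $O_2(\sqrt h)$. For the second this follows from $P\Delta=O_\infty(\sqrt h)$, and for the third from \eqref{rough}. Their images under $\Pi$ are respectively $O(h)$, at most $h\Pi|\tilde F|$ in modulus, and $-\Pi(Pe^\sigma)+O_2(Mh)$. So $\Pi U=O_1(Mh)$ by \eqref{e}. Since $f'$ is bounded, \eqref{cancel} gives
\begin{equation}\label{fU}
\Pi(f'(\theta)U)=O_1(Mh).
\end{equation}

\step{Step 4: the residual.} The processes $\Theta$ and $\theta$ are $O_\infty(1)$, and their difference is $O_2(\sqrt h)$. By \eqref{data},
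\[
f(\eta,\Theta)=f(\theta)+f'(\theta)(\Theta-\theta)+O_1(Mh).
\]
Now $r_k/h$ is the value on $[t_k,t_{k+1})$ of $\Pi(f(\eta,\Theta)-\tilde F)$. By \eqref{Ft}, this process equals
\[
\Pi\big(f'(\theta)U-Pe^b-Q:e^\sigma\big)+O_1(Mh).
\]
It is $O_1(Mh)$ by \eqref{e} and \eqref{fU}. This proves \eqref{first}.

\subsection{Conclusion}\label{ss:c1}

We restore the superscript $\eps$. If $h\le\eps_0^2$, the bound on $u^N-u$ follows from \eqref{close} and \eqref{first} with $\eps=\sqrt h$. For larger $h$ it follows from $u^N,u\lesssim1$.

Let $\gamma>1$ and $\eps/2\le\eps'\le\eps$. The function $u^\eps-u^{\eps'}$ is $\lesssim\eps^\gamma$ and its Hessian is $\lesssim\eps^{\gamma-2}$. Hence its gradient is $\lesssim\eps^{\gamma-1}$. Summing over dyadic scales, we see that $\nabla u$ exists and is continuous, with $\nabla u^\eps-\nabla u\lesssim\eps^{\gamma-1}$. The last bound of \eqref{close} then identifies $Z_t$ with $Vu(t,X_t)$.

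To check \eqref{taylor} for $u$ at two points at distance $\delta\le\eps_0$, expand $u^\delta$ using $\partial_tu^\delta,\nabla^2u^\delta\lesssim\delta^{\gamma-2}$. Then replace $u^\delta$ and $\nabla u^\delta$ by $u$ and $\nabla u$. Each error is $\lesssim\delta^\gamma$. When $\gamma=1$, the gradient term is simply put in the remainder. The case $\delta>\eps_0$ is immediate. Thus $u\in\cH^\gamma$, and the expansion of $Y^N_{t_k}=u^N(t_k,X^N_{t_k})$ follows.\qed

\section{Proof of Theorem \ref{t2}}\label{s:2}

By Theorem \ref{t1}, we may assume $\gamma>2$. Let $J$ be the largest integer with $2J<\gamma$. The conventions of Section \ref{ss:pre} are again in force.

\subsection{Preliminary estimates}

For real $r\le\gamma$, we define three classes of families, indexed by $\eps$, of smooth functions of $(t,x)$:
\begin{align*}
\cS^r&=\{\varphi:\ \partial^\beta\varphi\lesssim m(r-|\beta|)\text{ for all }\beta\},\\
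\cM^r&=\{\varphi:\ \partial^\beta\varphi=O_2(m(r-|\beta|))\text{ for all }\beta\},\\
\cU^r&=\{\varphi\in\cS^r:\ V\varphi\in\cM^r\text{ and }A\varphi\in\cM^r\}.
\end{align*}
They decrease with $r$, and $\cS^r\subset\cM^r$. By \eqref{comm} and induction on $|\beta|$, a family $\varphi\in\cS^r$ belongs to $\cU^r$ if and only if $V\partial^\beta\varphi$ and $A\partial^\beta\varphi$ are $O_2(m(r-|\beta|))$ for all $\beta$. Hence
\begin{equation}\label{der}
\partial^\beta\cU^r\subset\cU^{r-|\beta|}.
\end{equation}
Leibniz' formula and \eqref{rule} give
\begin{equation}\label{prod}
\cS^{\kappa-a}\cdot\cS^r\subset\cS^{r-a},\qquad\cS^\kappa\cdot\cM^r\subset\cM^r\qquad\text{if }a\ge0,\ \kappa\ge\max(r,0).
\end{equation}
Repeated use of \eqref{rule} with $\kappa=\gamma-2$ also gives
\begin{equation}\label{multi}
m(\gamma-l)\prod_im(\gamma-1-n_i)\le m\Big(\gamma-l-\sum_i(n_i-1)\Big)\qquad\text{if }l\ge2,\ n_i\ge1.
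\end{equation}

\begin{prop}\label{p:high}
\begin{enumerate}
\item[(i)] We have $u\in\cU^\gamma$, and $f^{(l)}(\theta)\in\cS^{\gamma-l}$ for every $l\ge1$.
\item[(ii)] Let $r\le\gamma-2$ and $g\in\cM^r\cap\cS^{r-2}$, with $g\in C_b^\infty$ for each $\eps$. Then the solution of
\[
A\varphi+f_y(\theta)\varphi+f_z(\theta)\cdot V\varphi+g=0,\qquad\varphi(T,\cdot)=0,
\]
belongs to $\cU^r$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We first show that $\partial^\beta u(T,\cdot)\lesssim m(\gamma-|\beta|)$ for all $\beta$, by induction on the number of time derivatives. If there is none, this is \eqref{data}. Next, write $\partial_t\partial^\beta u=-\partial^\beta Lu-\partial^\beta[f(\theta)]$. The right-hand side contains no more time derivatives of $u$ than $\beta$ does. At time $T$, its first term is $\lesssim m(\gamma-2-|\beta|)$ by \eqref{rule}. Its second term is $\lesssim m(\gamma-1-|\beta|)$ by \eqref{faa} and \eqref{multi}. This completes the induction.

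Now let $n\ge3$, and assume $(E_i^\gamma)$ for all $i<n$. By Leibniz' formula, the derivatives of $\theta$ of weight $i\le n-2$ are $\lesssim m(\gamma-1-i)$. By \eqref{comm}, those of weight $i=n-1$ are $O_2(m(\gamma-i))$, hence also $O_2(m(\gamma-1-i))$. A term \eqref{faa} has at most one factor of weight $n-1$, and none of higher weight. So $R_\beta=O_2(m(\gamma-n))$ by \eqref{multi}. Proposition \ref{p:cl}(ii) and \eqref{Aw} give $(E_n^\gamma)$, and then $Aw=O_2(m(\gamma-n))$.

The last bound also holds for $n\le2$, because $(E^\gamma_2)$ now implies $\nabla\theta\lesssim1$. Thus $u\in\cU^\gamma$. In particular $\theta\in\cS^{\gamma-1}$, and the chain rule together with \eqref{multi} gives $f^{(l)}(\theta)\in\cS^{\gamma-l}$.

(ii) Since $g\in\cS^{r-2}$, the same induction on the number of time derivatives gives $\partial^\beta\varphi(T,\cdot)\lesssim m(r-|\beta|)$. Let $n\ge0$, assume $(E_i^r)$ for $i<n$, and put $w=(\partial^\beta\varphi)_{|\beta|=n}$. Apply $\partial^\beta$ to the equation. The terms in which a derivative falls on $f_y(\theta)$ or $f_z(\theta)$ are $O_2(m(r-n))$, by (i) and by \eqref{rule} with $\kappa=\gamma-1$. With \eqref{comm}, we get
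\[
|Aw|\le C(|w|+|Vw|)+O_2(m(r-n)).
\]
Proposition \ref{p:cl}(ii) gives $(E_n^r)$, and then $Aw=O_2(m(r-n))$.
\end{proof}

These estimates are integrated along $X$, but we need them along $X^N$. The marginal laws of the two processes may be mutually singular. We get around this by viewing $X^N_s$ as the value at time $s$ of the exact flow, started from a random point near $x$.

\begin{prop}\label{p:transfer}
If $r\le0$ and $g\in\cM^r$, then the process $g(s,X^N_s)$ is $O_2(\eps^r)$.
\end{prop}

\begin{proof}
Since $b,\sigma\in C_b^\infty$, almost surely the map $y\mapsto X_s^{0,y}$ is a smooth diffeomorphism of $\R^d$ for every $s$ \cite[Theorem 4.6.5]{Ku}. Put
\[
\psi_s(y)=\eps^{-1}\big(X_s^{0,x+\eps y}-X_s^{0,x}\big),\qquad\langle y\rangle=(1+|y|^2)^{1/2}.
\]
The It\^o coefficients of $\psi(y)$ are bounded by $C|\psi(y)|$, so those of $\log\langle\psi(y)\rangle$ are bounded. Therefore, for any $\Lambda>0$,
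\begin{equation}\label{neg}
\big\|\sup_s\langle\psi_s(y)\rangle^{-\Lambda}\big\|_p\le C_\Lambda\langle y\rangle^{-\Lambda}.
\end{equation}
For $|\alpha|\ge1$, the derivative $\partial_y^\alpha\psi$ solves a linear SDE with the bounded coefficients $\nabla b$ and $\nabla\sigma$. Its source terms are products of derivatives of $\psi$ of orders between $1$ and $|\alpha|-1$ with a factor $\eps^{l-1}\nabla^lb$ or $\eps^{l-1}\nabla^l\sigma$. Such a factor is $\lesssim1$ by \eqref{data}. By induction,
\begin{equation}\label{var}
\big\|\sup_s|\partial_y^\alpha\psi_s(y)|\big\|_p\le K(x+\eps y),\qquad|\alpha|\ge1.
\end{equation}

Let $G_s(y)=g(s,X_s+\eps\psi_s(y))\langle\psi_s(y)\rangle^{-\Lambda}$. Its derivatives in $y$ of order at most $d$ are bounded by
\[
C_\Lambda\langle\psi_s(y)\rangle^{-\Lambda}\Big(1+\sum_{1\le|\alpha|\le d}|\partial_y^\alpha\psi_s(y)|\Big)^d\sum_{|\alpha|\le d}\eps^{|\alpha|}\big|\partial_x^\alpha g(s,X_s^{0,x+\eps y})\big|.
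\]
Since $r\le0$, we have $\eps^{|\alpha|}m(r-|\alpha|)=\eps^r$. By \eqref{neg}, \eqref{var} and H\"older's inequality, the norm of the above expression in $L_p(\PP;L_2(ds))$ is at most $C_\Lambda\eps^r\langle y\rangle^{-\Lambda}K(x+\eps y)$. Here the degree of $K$ does not depend on $\Lambda$. We choose $\Lambda$ larger than this degree plus $d$. The Sobolev inequality
\[
\sup_y|G_s(y)|\le C\sum_{|\alpha|\le d}\int_{\R^d}|\partial_y^\alpha G_s(y)|\,dy
\]
and Minkowski's inequality show that $\sup_y|G(y)|$ has norm at most $K(x)\eps^r$ in the same space.

Finally, $\psi_s$ is onto, so it takes the value $\Delta_s/\eps$. Hence
\[
|g(s,X^N_s)|\le\langle\Delta_s/\eps\rangle^\Lambda\sup_y|G_s(y)|.
\]
Since $\Delta/\eps=O_\infty(1)$ and $p$ is arbitrary, the result follows.
\end{proof}

Let $\bar A$ and $\bar V$ denote the operators $A$ and $V$ with frozen coefficients. Along the Euler scheme, they are frozen at $(\eta(s),X^N_{\eta(s)})$. We claim that
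\begin{equation}\label{frozen}
\big(|\bar A\varphi|+|\bar V\varphi|\big)(s,X^N_s)=O_1(\eps^r)\qquad\text{if }\varphi\in\cU^r,\ r\le0.
\end{equation}
Indeed, $e=\sigma(\eta(s),X^N_{\eta(s)})-\sigma(s,X^N_s)$ is $O(\eps)$, and so is the analogous difference $e'$ for $b$. At the point $(s,X_s^N)$ we have
\[
\bar V\varphi=V\varphi+\nabla\varphi\,e,\qquad
\bar A\varphi=A\varphi+\nabla\varphi\,e'+e:V\nabla\varphi+\tfrac12ee^*:\nabla^2\varphi.
\]
Here $\nabla\varphi\lesssim\eps^{r-1}$ and $\nabla^2\varphi\lesssim\eps^{r-2}$. Proposition \ref{p:transfer} applies to $A\varphi,V\varphi\in\cM^r$ and to $V\nabla\varphi\in\cM^{r-1}$. This proves \eqref{frozen}.

\subsection{Expansion of the regularized scheme}

\step{Step 1: the linear part of one step.} Fix $(t,x)$, freeze $\bar A$ and $\bar V$ at this point, and let $\bar X_s=x+b(t,x)s+\sigma(t,x)W_s$. Write
\[
\frac{\bar A^n}{n!}=\sum_{|\beta|\le2n}c_{n,\beta}(t,x)\,\partial^\beta.
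\]
The coefficients $c_{n,\beta}$ are polynomials in $(b,\sigma)$, so they belong to $\cS^\gamma$. Define
\begin{equation}\label{AnVn}
A_n\varphi=\frac1{n+1}\sum_{|\beta|\le2n}c_{n,\beta}\,A\partial^\beta\varphi,\qquad V_n\varphi=\sum_{|\beta|\le2n}c_{n,\beta}\,V\partial^\beta\varphi.
\end{equation}
Frozen operators commute with derivatives. Hence, at the freezing point, $A_n\varphi=\bar A^{n+1}\varphi/(n+1)!$ and $V_n\varphi=\bar A^n\bar V\varphi/n!$. We have $A_0=A$ and $V_0=V$. By \eqref{der} and \eqref{prod},
\begin{equation}\label{maps}
A_n\text{ and }V_n\text{ map }\cU^r\text{ into }\cM^{r-2n}\cap\cS^{r-2n-2}.
\end{equation}
Since $\frac{d}{ds}\E\varphi(t+s,\bar X_s)=\E\bar A\varphi(t+s,\bar X_s)$, Taylor's formula in $s$ and Gaussian integration by parts give, for $\nu\ge1$,
\begin{equation}\label{onestep}
\begin{aligned}
h^{-1}\big(\E\varphi(t+h,\bar X_h)-\varphi(t,x)\big)&=\sum_{n<\nu}h^nA_n\varphi(t,x)+\varrho,\\
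h^{-1}\E[\varphi(t+h,\bar X_h)W_h^*]=\E\bar V\varphi(t+h,\bar X_h)&=\sum_{n<\nu}h^nV_n\varphi(t,x)+\varrho',
\end{aligned}
\end{equation}
where
\begin{equation}\label{rho}
|\varrho|+|\varrho'|\le K(x)h^{\nu-1}\sum_{|\beta|\le2\nu}\E\int_0^h\big(|\bar A\partial^\beta\varphi|+|\bar V\partial^\beta\varphi|\big)(t+s,\bar X_s)\,ds.
\end{equation}

\step{Step 2: the nonlinear part of one step.} Let $u_0=u$. For the moment, let $u_j\in\cS^{\gamma-2j}$, $1\le j\le J$, be arbitrary. Let $G$ be a standard Gaussian vector. For real $\tau$ with $\tau^2\le\min(\eps^2,T-t)$, put
\begin{gather*}
v_\tau=\sum_{j\le J}\tau^{2j}u_j,\qquad x(\tau)=x+\tau^2b(t,x)+\tau\sigma(t,x)G,\\
y(\tau)=v_\tau(t+\tau^2,x(\tau)),\qquad\zeta(\tau)=\E\big[\nabla v_\tau(t+\tau^2,x(\tau))\big]\sigma(t,x),\\
F(\tau)=\E f\big(t,x,y(\tau),\zeta(\tau)\big)-f_z(\theta)\cdot\zeta(\tau).
\end{gather*}
The function $F$ is even, because $G$ is symmetric. We have subtracted the part linear in $\zeta$ because it is the only one which contains one derivative too many.

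\begin{lem}\label{l:F}
For $n\ge1$, we have $F^{(n)}(\tau)\lesssim m(\gamma-n)$. For $1\le j\le J$,
\[
\frac{F^{(2j)}(0)}{(2j)!}=f_y(\theta)u_j+F_j,
\]
where $F_j\in\cS^{\gamma-2j}$ depends only on the data and on $u_0,\dots,u_{j-1}$.
\end{lem}

\begin{proof}
By induction on $n$, the derivative $y^{(n)}(\tau)$ is a finite sum of terms
\[
\tau^a\,\pi\big(b(t,x),\sigma(t,x)G\big)\,\partial^\beta u_j(t+\tau^2,x(\tau)),\qquad a\ge0,\quad2j+|\beta|\le n+a,
\]
where $\pi$ is a polynomial. Since $\eps^am(\gamma-n-a)\le m(\gamma-n)$, we get $|y^{(n)}(\tau)|\le K(x,G)m(\gamma-n)$. At $\tau=0$ only the terms with $a=0$ remain. So $y^{(n)}(0)$ is a polynomial in $G$ with coefficients in $\cS^{\gamma-n}$. The same argument applied to $\nabla u_j$ gives $\zeta^{(n)}(\tau)\lesssim m(\gamma-1-n)$ and $\zeta^{(n)}(0)\in\cS^{\gamma-1-n}$.

By the chain rule, $F^{(n)}(\tau)$ is the sum of
\[
\E\big[f_y\,y^{(n)}\big],\qquad\big(\E f_z-f_z(\theta)\big)\cdot\zeta^{(n)},
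\]
and of a linear combination of terms
\[
\E f^{(l)}\big[(0,y,\zeta)^{(n_1)},\dots,(0,y,\zeta)^{(n_l)}\big],\qquad l\ge2,\quad n_i\ge1,\quad\sum_in_i=n.
\]
Under the expectations, the derivatives of $f$ are taken at $(t,x,y(\tau),\zeta(\tau))$. The first term is $\lesssim m(\gamma-n)$, and so are the terms with $l\ge2$, by \eqref{multi}. Since $\gamma>2$, we have $\E f_z-f_z(\theta)\lesssim|\tau|$. So the second term is $\lesssim\eps\,m(\gamma-1-n)\le m(\gamma-n)$.

At $\tau=0$ the second term vanishes. The others are then given by formulas which make sense on all of $[0,T]\times\R^d$. They belong to $\cS^{\gamma-n}$, by Proposition \ref{p:high}(i) and by \eqref{prod}, used with $\kappa=\gamma-1$ for the first term and with $\kappa=\gamma-2$ for $l\ge2$. For $n=2j$, they involve no $u_i$ with $i>j$. They involve $u_j$ only through the summand $(2j)!\,u_j$ of $y^{(2j)}(0)$.
\end{proof}

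\step{Step 3: choice of the $u_j$.} For $j=1,\dots,J$ successively, we define $u_j$ by $u_j(T,\cdot)=0$ and
\begin{equation}\label{corr}
Au_j+f_y(\theta)u_j+f_z(\theta)\cdot Vu_j+g_j=0,\qquad g_j=F_j+\sum_{n=1}^j\big(A_n+f_z(\theta)\cdot V_n\big)u_{j-n}.
\end{equation}
Suppose that $u_i\in\cU^{\gamma-2i}$ for $i<j$. Then $g_j\in\cM^{\gamma-2j}\cap\cS^{\gamma-2j-2}$, by \eqref{maps}, \eqref{prod} and Lemma \ref{l:F} (applied with $u_j,\dots,u_J$ replaced by zero). For each $\eps$, $g_j$ is in $C_b^\infty$. Proposition \ref{p:high}(ii) therefore gives, by induction,
\begin{equation}\label{uj}
u_j\in\cU^{\gamma-2j},\qquad0\le j\le J.
\end{equation}

\step{Step 4: the residual.} Let $v=\sum_{j\le J}h^ju_j$. We apply Lemma \ref{l:stab} to $\tilde Y_{t_k}=v(t_k,X^N_{t_k})$. The terminal error is zero, and $r_k=hR(t_k,X^N_{t_k})$ with
\[
R(t,x)=h^{-1}\big(\E v(t+h,\bar X_h)-v(t,x)\big)+f_z(\theta)\cdot\E\bar Vv(t+h,\bar X_h)+F(\sqrt h).
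\]
Expand the first two terms by \eqref{onestep}, taking $\nu=J+1-j$ for $\varphi=u_j$. Expand the even function $F$ with a remainder of order $2J+2$. The coefficient of $h^0$ in $R$ is $Au+f(\theta)=0$. For $1\le j\le J$, the coefficient of $h^j$ vanishes by \eqref{corr}. Only the remainders are left.

Put $r=\gamma-2J-2\le0$. By \eqref{rho} and Lemma \ref{l:F},
\[
|r_k|\le K(X^N_{t_k})\,h^{J+1}\Big(h\eps^r+\sum_{2j+|\beta|\le2J+2}\Ek\int_{t_k}^{t_{k+1}}\big(|\bar A\partial^\beta u_j|+|\bar V\partial^\beta u_j|\big)(s,X^N_s)\,ds\Big),
\]
where $j\le J$ in the sum. Each $\partial^\beta u_j$ which occurs belongs to $\cU^r$, by \eqref{uj} and \eqref{der}. Hence \eqref{frozen} and Lemma \ref{l:incr} give $\sum_k|r_k|=O(h^{J+1}\eps^r)=O(\eps^\gamma)$. We conclude that $u^N-v\lesssim\eps^\gamma$ at grid times.

\subsection{Removal of the regularization}\label{ss:c2}

We restore the superscript $\eps$. By Step 4 and \eqref{close}, the original scheme satisfies
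\begin{equation}\label{epsexp}
\Big|u^N(t_k,x)-\sum_{j\le J}h^ju_j^\eps(t_k,x)\Big|\le K(x)\eps^\gamma\qquad\text{whenever }h\le\eps^2\le\eps_0^2.
\end{equation}
We now use this estimate to prove that the $u_j^\eps$ converge.

Let $\eps/2\le\eps'\le\eps$ and $\phi_j=u_j^\eps-u_j^{\eps'}$. Take $N=\lceil4T/\eps^2\rceil$, so that $\eps^2/8\le h\le\eps^2/4$. Write \eqref{epsexp} for $\eps$ and for $\eps'$, with $iN$ steps, and subtract. This gives
\[
\sum_{j\le J}i^{-j}h^j\phi_j(t_k,\cdot)\lesssim\eps^\gamma,\qquad i=1,\dots,J+1,\quad0\le k\le N.
\]
Fix $j$ and put $r=\gamma-2j>0$. Inverting a Vandermonde matrix, we get $\phi_j(t_k,\cdot)\lesssim\eps^r$. By \eqref{uj}, we also have $\partial^\beta\phi_j\lesssim\eps^{r-|\beta|}$ for $|\beta|\ge r$.

Let $n=\lceil\gamma\rceil$, which is at most $N$. In the variables $(t/\eps^2,x/\eps)$, all the derivatives of $\eps^{-r}\phi_j$ of total order $n$ are bounded by $K(x)$. The function itself is bounded by $K(x)$ on time slices whose spacing lies between $1/8$ and $1/4$. Lagrange interpolation in time extends this bound to all $t$. The interpolation inequality for derivatives on unit cubes then bounds the derivatives of order less than $n$. Therefore
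\[
\partial^\beta\phi_j\lesssim\eps^{r-|\beta|}\qquad\text{for all }\beta.
\]
Summing over dyadic scales, we see that $u_j^\eps$ converges as $\eps\to0$ to a function $u_j$. This limit has continuous derivatives of all weights less than $r$, and
\begin{equation}\label{conv}
\partial^\beta(u_j^\eps-u_j)\lesssim\eps^{r-|\beta|},\qquad|\beta|<r.
\end{equation}
By \eqref{close}, $u_0=u$.

Given two points at parabolic distance $\delta\le\eps_0$, write the ordinary Taylor formula of order $n$ for $u_j^\delta$. The terms of weight at least $r$, including the remainder, are $\lesssim\delta^r$ by \eqref{uj}. In the other terms, replacing $u_j^\delta$ by $u_j$ costs $\lesssim\delta^r$ by \eqref{conv}. The case $\delta>\eps_0$ is immediate. Thus $u_j\in\cH^{\gamma-2j}$.

For $h\le\eps_0^2$, the estimate \eqref{uexp} follows from \eqref{epsexp} and \eqref{conv} with $\eps=\sqrt h$. For larger $h$, it follows from $u^N,u_j\lesssim1$. Finally, evaluate \eqref{uexp} at $X^N_{t_k}$ and expand each $u_j(t_k,\cdot)$ around $X_{t_k}$ by \eqref{taylor}. This gives \eqref{Yexp}.\qed

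\section{Proof of Theorem \ref{t3}}\label{s:3}

We return to the original data and Brownian motion. Fix $(t_k,x)$, and define $\bar X$ and the operators $V_n$ of \eqref{AnVn} from the original $b$ and $\sigma$. Let $p_j$ be the Taylor polynomial of $u_j\in\cH^{\gamma-2j}$ at $(t_k,x)$, as in \eqref{taylor}. By Theorem \ref{t2},
\[
\Big\|u^N(t_{k+1},\bar X_h)-\sum_{2j<\gamma}h^jp_j(t_{k+1},\bar X_h)\Big\|_2\le K(x)h^{\gamma/2}.
\]
Insert this in \eqref{zN} and use the Cauchy--Schwarz inequality. For a polynomial, the second expansion in \eqref{onestep} is exact when $\nu$ is large. We obtain
\[
\Big|z^N(t_k,x)-\sum_{j,n}h^{j+n}V_np_j(t_k,x)\Big|\le K(x)h^{(\gamma-1)/2},
\]
where the sum is finite and its coefficients are bounded by $K(x)$.

The terms with $2(j+n)\ge\gamma-1$ can be moved to the right-hand side. In the others, $V_n$ involves derivatives of weight at most $2n+1<\gamma-2j$, so that $V_np_j(t_k,x)=V_nu_j(t_k,x)$. This proves \eqref{zexp} with
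\[
z_i=\sum_{j+n=i}V_nu_j\in\cH^{\gamma-1-2i}.
\]
In particular $z_0=Vu$. Evaluating \eqref{zexp} at $X^N_{t_k}$ and expanding around $X_{t_k}$ gives \eqref{Zexp}.\qed

\section{Proof of Theorem \ref{t4}}\label{s:4}

As in the example of \cite{K}, the diffusion stays on a curve and its Euler scheme does not. Here $X_t=(W_t,W_t^2)$, and a direct computation gives
\[
\Delta_{t_k}=(0,D_k),\qquad D_k=\sum_{i<k}\big(h-(\Delta W_i)^2\big).
\]
Let $\chi\in C_c^\infty(\R)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-2,2]$. We take
\[
\Phi(x)=\chi(x_1)\,\Psi(x_1,x_2-x_1^2).
\]
In both parts, $\Psi(x_1,s)$ vanishes for $s=0$ and for large $|s|$. It is smooth for $s\ne0$, and its derivatives of each order $n\ge0$ are bounded by $C|s|^{\gamma-n}$. Hence $\Phi$ has compact support and is of class $C^{n,\alpha}$, where $\gamma=n+\alpha$ and $0<\alpha\le1$. So $\Hg$ holds. Since $\Phi(X_1)=0$, we have $Y=0$ and $Z=0$.

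\subsection{Lower bound for $Y$}

Take $\Psi(x_1,s)=\chi(s)|s|^\gamma\cos(\log|s|)$, and put $\xi_N=D_N/\sqrt{2h}$. With $\mathrm i=\sqrt{-1}$,
\[
Y_0^N=\E\Phi(X^N_1)=(2h)^{\gamma/2}\operatorname{Re}\Big((2h)^{\mathrm i/2}\,\E\big[\chi(W_1)\chi(D_N)|\xi_N|^{\gamma+\mathrm i}\big]\Big).
\]
By the central limit theorem, $(W_1,\xi_N)$ converges in law to a pair of independent standard Gaussian variables. Moreover $\xi_N$ is bounded in every $L_p$. The expectation on the right therefore tends to
\[
\E[\chi(W_1)]\;\frac{2^{(\gamma+\mathrm i)/2}}{\sqrt\pi}\,\Gamma\Big(\frac{\gamma+1+\mathrm i}2\Big)\ne0.
\]
The phase $\frac12\log(2/N)$ tends to $-\infty$, with increments tending to zero. So the limit points of $N^{\gamma/2}Y_0^N$ fill an interval $[-c,c]$ with $c>0$. On the other hand, $N^{\gamma/2}P(1/N)$ has a limit in $[-\infty,+\infty]$ for every polynomial $P$. This proves (i).

\subsection{Lower bound for $Z$}

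Take $\phi\in C_c^\infty(1,2)$ equal to one on $[4/3,5/3]$, and put
\[
\Psi(x_1,s)=\sum_{l\ge0}2^{-l\gamma}\phi(2^ls)\sin(2^lx_1).
\]
The terms have disjoint supports, so the required bounds on the derivatives hold. Let $N=4^n$, $k=N-1$ and $\delta=2^{-n}=\sqrt h$. Put $w=W_{t_k}$, $\xi=D_k/\delta$ and $G=\Delta W_k/\delta$.

\step{Step 1: the value of $Z^N_{t_k}$.} We have
\[
\delta^{1-\gamma}Z^N_{t_k}=\delta^{-\gamma}\,\Ek\big[\chi(w+\delta G)\,\Psi\big(w+\delta G,\delta\xi+\delta^2(1-G^2)\big)G\big].
\]
Suppose $|w|\le1$ and $|\xi|\le2$. Since $|\Psi|\le C|s|^\gamma$ and $|\partial_s\Psi|\le C|s|^{\gamma-1}$, the right-hand side differs by at most $C\delta$ from $\delta^{-\gamma}\Ek[\Psi(w+\delta G,\delta\xi)G]$. The latter quantity equals
\[
0\quad\text{if }\xi\in[-1,0],\qquad a:=e^{-1/2}\cos(w/\delta)\quad\text{if }\xi\in[4/3,5/3].
\]

\step{Step 2: the conditional law of $\xi$.} We have $\sum_{i<k}(\Delta W_i)^2=w^2/k+hS$, where $S$ is a chi-square variable with $k-1$ degrees of freedom, independent of $w$. Hence $\xi=\delta(k-S)-w^2/(k\delta)$. By Stirling's formula, the conditional density of $\xi$ given $w$ converges to the $\mathcal N(0,2)$ density, uniformly for $\xi\in[-1,2]$ and $|w|\le1$. For large $n$, it is thus bounded below on this set by some $c_0>0$.

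\step{Conclusion.} Given $w$, the function $R(\xi)=\delta^{1-\gamma}P_N(0,\delta\xi)$ is a fixed polynomial, whose degree is bounded in $N$. By Remez' inequality, there is a constant $C_0\ge1$, depending only on this bound, with the following property: if $|R|\le\lambda$ on a subset of $[-1,0]$ of measure at least $1/2$, then $|R|\le C_0\lambda$ on $[-1,2]$.

Take $\lambda=|a|/(2C_0)$. Either $|R|>\lambda$ on a subset of $[-1,0]$ of measure at least $1/2$, or $|R-a|\ge|a|/2\ge\lambda$ on $[4/3,5/3]$. In both cases, Steps 1 and 2 give
\[
\PP\Big(\big|\delta^{1-\gamma}Z^N_{t_k}-R(\xi)\big|\ge\frac{|a|}{2C_0}-C\delta\ \Big|\ w\Big)\ge\frac{c_0}3\qquad\text{on }\{|w|\le1\}.
\]
The probability of $\{|w|\le1,\ |\cos(w/\delta)|\ge1/2\}$ stays bounded away from zero as $n\to\infty$. This proves (ii).\qed

\end{document}
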